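# A one-dimensional reduction for Dirichlet forms and a transport criterion for explosion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Liouville theorem for Δu ≥ q under integral growth conditions holds for all regular Dirichlet forms without killing if and only if it holds for birth–death chains. We deduce a necessary and sufficient condition for a proper non-atomic metric measure space (X,d,m) to carry an explosive symmetric Markov process adapted to d: there must exist probability measures μ_j ≤ 2^{-j}m with ∑W₂(μ_j,μ_{j+1})² < ∞. We also obtain the sharp form of Karp's Liouville theorem for unbounded jumps, and the integral volume test for Lane–Emden inequalities for all such forms.

## 1. Results

### Setting

Let X be a locally compact separable metric space and m a Radon measure of full support. A *form* is a regular Dirichlet form (𝓔,𝓕) on L²(m) without killing:

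$$\mathcal E(f,g)=\int d\Gamma^c(f,g)+\iint \nabla f\,\nabla g\,dJ,\qquad \nabla f=f(x')-f(x).$$

We use quasi-continuous versions throughout. As in [FLW, HKLS], 𝓕\*_loc consists of those f ∈ 𝓕_loc for which Γ^j(f)(dx) = ∫_{x'}(∇f)² J(dx,dx') is a Radon measure. Put Γ = Γ^c + Γ^j.

For u ∈ 𝓕\*_loc and g ≥ 0, we write **Δu ≥ g** if −𝓔(u,φ) ≥ ∫gφ dm for all bounded, compactly supported 0 ≤ φ ∈ 𝓕. We call u *trivial* if Γ(u) = 0. For irreducible forms this means that u is constant [HKLS, Lemma 3.5]. The form is *explosive* (not conservative) if its resolvent satisfies G₁1 ≠ 1.

Let (Z,d) be a proper metric space, and write |z| for the distance to a base point. A continuous proper map π: X → Z is **intrinsic** if there are measures m^c + m^j ≤ m such that, for all z ∈ Z,

$$d(\pi,z)\in\mathcal F_{\rm loc},\qquad \Gamma^c(d(\pi,z))\le m^c,\qquad \int_{x'} d(\pi x,\pi x')^2J(dx,dx')\le m^j(dx).$$

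It has *jump size at most* s ∈ (0,∞] if d(πx,πx') ≤ s holds J-almost everywhere. Two cases matter most.

- If Z = X and π is the identity, we say that 𝓔 is *adapted* to d. Examples are complete Riemannian manifolds, and jump processes whose kernels have second moment at most 1.
- If Z = [0,∞), an intrinsic map is a *radial function*: a continuous proper ρ with Γ(ρ) ≤ m. An example is the distance from a point in an intrinsic metric with precompact balls. We write B_r = {ρ ≤ r} and V(r) = m(B_r).

A **birth–death chain** is the form ∑c_i(f(i+1)−f(i))² on ℕ₀, with c_i > 0 and masses m_i > 0, on the closure of the finitely supported functions. For π(i) = z_i and u(i) = t_i put

$$d_i=d(z_i,z_{i+1}),\qquad \tau_i=t_{i+1}-t_i,\qquad \Phi_i=c_i\tau_i,\qquad c_{-1}=\Phi_{-1}=0.$$

Then Δu(i) = (Φ_i − Φ_{i−1})/m_i. The map π is intrinsic exactly when z_i → ∞ and

$$\tfrac12(c_{i-1}d_{i-1}^2+c_id_i^2)\le m_i. \tag{1}$$

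### Previous results

**Explosion.** Grigor'yan [G] proved that a complete manifold is conservative if

$$\int^\infty \frac{r\,dr}{\log(e+V(r))}=\infty. \tag{2}$$

This was extended to strongly local forms by Sturm [S], and to graphs by Folz [F] and Huang–Keller–Schmidt [HKS]. Gu, Hao, Huang and Sun [GHHS2] replaced V(r) by the capacity of B_r on graphs. Ding, Huang, Liu and Zhou [DHLZ] recently proved both tests for all forms, under slightly weaker assumptions on ρ than ours. All of these are sufficient conditions in terms of concentric balls.

**L^p Liouville theorems.** Yau [Y] and Karp [K] proved that a subharmonic u ≥ 0 on a complete manifold is constant if, for some p > 1, u ∈ L^p or, more generally, ∫^∞ r‖u1_{B_r}‖_p^{-p} dr = ∞. See [S] for strongly local forms and [HK] for graphs. Hua, Keller, Lenz and Schmidt [HKLS] treat general forms. They need extra hypotheses when p > 2, and finite jump size in Karp's theorem.

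**Lane–Emden inequalities.** An integral volume test for −Δv ≥ v^p was conjectured in [GSV]. See [GHHS1] for graphs and [QS] for manifolds.

### New results

**Theorem 1 (reduction to one dimension).** *Let I ⊂ ℝ be a closed interval, let q, H, K: Z×I → [0,∞) be continuous, and let s ∈ (0,∞]. Suppose there are a form, an intrinsic map π into Z of jump size at most s, and a nontrivial u with values in I, such that*

$$\Delta u\ge q(\pi,u),\qquad \int H(\pi,u)\,dm+\int K(\pi,u)\,d\Gamma(u)<\infty .$$

*Then there is such a triple, with the same Z, I, q, H, K and s, in which the form is a birth–death chain and u is strictly increasing.*

The main application is an exact criterion for explosion. Let W₂ be the quadratic Wasserstein distance. Say that a Radon measure σ on Z satisfies **(W)** if

$$\text{there are probability measures }\mu_j\le 2^{-j}\sigma\ \ (j\ge0)\ \text{ with }\ \sum_j W_2(\mu_j,\mu_{j+1})^2<\infty .$$

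**Theorem 2 (explosion).**

*(a) Let (X,d) be proper and let m have no atoms. There is an explosive form on L²(m) adapted to d if and only if m satisfies (W).*

*(b) Let 𝓔 be any explosive form, with atoms allowed. Let π be intrinsic and u = 1 − G₁1. Then the images of m and of Γ(u) under π both satisfy (W).*

Part (b) implies the volume and capacity tests for radial functions. It also proves conservativeness on spaces where the volumes and capacities of balls grow arbitrarily fast (§4.4).

Part (a) characterises spaces, not individual forms, and the explosive process it constructs is a jump process. No condition invariant under bi-Lipschitz changes, as (W) is, can characterise explosion of Brownian motion itself [L].

**Theorem 3 (Karp's theorem).** *Let ρ be radial, u ≥ 0 and Δu ≥ 0. Let Ψ: [0,∞) → [0,∞) be continuous, nondecreasing and positive on (0,∞), with ∫₁^∞ dt/Ψ(t) < ∞. Put*

$$T(r)=\int_X\Psi\big(u\cdot\min\{1,(r/\rho)^2\}\big)\,dm .$$

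*If ∫^∞ r dr/T(r) = ∞, then u is trivial. If ρ has finite jump size, one may instead take T(r) = ∫_{B_r}Ψ(u) dm.*

*For unbounded jumps and Ψ(t) = t^p, the exponent 2 cannot be increased. In particular, Karp's theorem in its classical form is then false.*

Thus Yau's theorem holds for every p ∈ (1,∞) with no further assumption, and both Liouville theorems of [HKLS] hold without extra integrability. On manifolds the condition on Ψ goes back to Nadirashvili [N].

**Theorem 4 (Lane–Emden).** *Let ρ be radial, p > 1, and ∫^∞ r^{2p−1}V(r)^{1−p} dr = ∞. Then every v ≥ 0 with Δ(−v) ≥ v^p vanishes.*

On graphs, [GHHS1, GHHS2] prove particular Liouville theorems by decomposing a current into paths. We argue on the dual side: the value function of a control problem over birth–death chains serves as a test function for an arbitrary form. Section 4.2 is modelled on the duality between the modulus of a curve family and measures on curves [ADS].

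Below, c and C denote positive constants that may change from line to line.

## 2. Two lemmas on energy measures

We use the chain and Leibniz rules for Γ^c [FOT, §3.2]. We also use that Γ^c(v) does not charge level sets of v [CF, Theorem 4.3.8]. Hence Γ^c(v) = Γ^c(v') on {v = v'}, and a common bound for Γ^c(v) and Γ^c(v') also bounds Γ^c(v∧v').

Let Y = Z×I, with points y = (z,t) and metric D(y,y') = d(z,z') + |t−t'|. Put w = (π,u): X → Y. For a pair y, y' we abbreviate d = d(z,z') and τ = t'−t.

**Lemma 5.** *If f is Lipschitz on Y, then f∘w ∈ 𝓕\*_loc. If f also has compact support, then f∘w ∈ 𝓕. If f = inf_k f_k is finite, where the f_k are uniformly Lipschitz and Γ^c(f_k∘w) ≤ σ for a Radon measure σ, then Γ^c(f∘w) ≤ σ.*

*Proof.* We first prove the last assertion assuming f_k∘w ∈ 𝓕_loc. Let v_n be min_{k≤n} f_k∘w, truncated at ±n. Then

$$\Gamma^c(v_n)\le\sigma,\qquad \Gamma^j(v_n)\le C(m+\Gamma(u)),\qquad |v_n|\le C(1+|\pi|+|u|).$$

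The cutoff ζ = 1∧(R−|π|)₊ lies in 𝓕∩C_c and has Γ(ζ) ≤ m. The Leibniz rules give

$$\mathcal E(\zeta v_n)\le4\int_{\operatorname{supp}\zeta}\big(v_n^2\,dm+d\Gamma(v_n)\big)\le C_R .$$

Since ζv_n → ζ·(f∘w) pointwise and in L², suitable convex combinations converge in 𝓕. As R is arbitrary, f∘w ∈ 𝓕_loc and Γ^c(f∘w) ≤ σ.

Every Lipschitz f equals inf_k (f(y_k) + Lip(f)·D(·,y_k)) for a dense sequence (y_k). The functions D(w,y_k) lie in 𝓕_loc and have Γ^c ≤ 2m + 2Γ^c(u). So the preceding argument gives ζ·(f∘w) ∈ 𝓕. Finally, Γ^j(f∘w) ≤ C(m+Γ(u)). ∎

The next lemma shows that a two-point inequality, which controls the jumps directly, also controls the local part with the same constant.

**Lemma 6.** *Let f be Lipschitz on Y and let g₁, g₂ ≥ 0 be continuous. Suppose that, whenever τ > 0 and d ≤ s,*

$$\tau\,(f(y)-f(y'))\le \tfrac12d^2\big(g_1(y)+g_1(y')\big)+\tfrac12\tau^2\big(g_2(y)+g_2(y')\big). \tag{3}$$

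*Then −Γ^c(u, f∘w) ≤ g₁(w) m^c + g₂(w) Γ^c(u).*

*Proof.* By symmetry, (3) holds for all real τ. Let N ⊂ Y be open, of diameter at most s, and let b₁, b₂ be constants with g_i ≤ b_i on N. Put f_± = t ± (f + b₂t). For y, y' ∈ N, (3) gives

$$(f_-(y)-f_-(y'))^2\le (f_+(y)-f_+(y'))^2+4b_1d^2 .$$

Hence, if (y_k) is dense in N, then f₋ agrees on N with

$$\hat f(y)=\inf_{k,n}\Big\{f_-(y_k)+\sqrt{(f_+(y)-f_+(y_k))^2+4b_1d(z,z_k)^2+1/n}\Big\}.$$

By the chain rule and Cauchy–Schwarz, each function in the infimum, composed with w, has Γ^c at most Γ^c(f₊∘w) + 4b₁m^c. By Lemma 5 the same holds for f̂∘w. Therefore, on w^{-1}(N),

$$-4\,\Gamma^c(u,\,f\circ w+b_2u)=\Gamma^c(f_-\circ w)-\Gamma^c(f_+\circ w)\le4b_1m^c .$$

Cover Y by countably many such sets N with b_i ≤ g_i + ε on N, and let ε → 0. ∎

## 3. Proof of Theorem 1

Choose a continuous η > 0 on Z with ∫η(π) d(m+Γ(u)) < ∞. Adding η to H and K, we may assume H, K ≥ η. Put A = ∫H(w) dm + ∫K(w) dΓ(u).

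### Step 1. Paths

For a pair y, y' with τ > 0 put a = d²/(2τ). Call the pair a *step* if d ≤ s and a·q(y) < 1. Its *gain* λ and *price* κ are

$$\lambda=\frac{1+a\,q(y')}{1-a\,q(y)},\qquad \kappa=\frac{a\,(H(y)+H(y'))+\frac\tau2\,(K(y)+K(y'))}{1-a\,q(y)} .$$

A *path* is a finite or infinite sequence y₀, y₁, … in which consecutive pairs are steps. Put Λ_i = λ₀⋯λ_{i−1} ≥ 1, with Λ₀ = 1. The *cost* of the path is ∑Λ_iκ_i.

It suffices to find an infinite path of finite cost with z_i → ∞. Indeed, given such a path, write q_i = q(y_i) and put

$$\Phi_i=\frac{(2-2^{-i})\Lambda_i}{1-a_iq_i},\qquad c_i=\frac{\Phi_i}{\tau_i},\qquad m_i^0=a_{i-1}\Phi_{i-1}+a_i\Phi_i .$$

Then m_i⁰ is the left side of (1), and

$$\Phi_i-\Phi_{i-1}-q_im_i^0=2^{-i}\Lambda_i>0 .$$

With masses m_i⁰, the two integrals in the theorem add up to ∑(2−2^{-i})Λ_iκ_i < ∞. Taking each m_i slightly larger than m_i⁰ gives the required chain.

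### Step 2. Paths of bounded cost leave every compact set

Let χ = (1+tanh)/2, and define the Radon measure

$$\nu(dx')=\chi'(u)\,\Gamma^c(u)(dx')+2\int_{\{x:\,u(x)<u(x')\}}\nabla u\,\nabla\chi(u)\,J(dx,dx').$$

It is nonzero because u is nontrivial, and it does not charge {u = inf I}. Choose a compact L ⊂ Y ∩ {t > inf I} with ν(w∈L) > 0. Choose a compact neighbourhood L₀ of L in Y, and ε > 0 with 2εA < ν(w∈L).

**Claim.** *The paths that start in L₀ and have cost less than 1/ε do not all lie in one compact set.*

Suppose they do. Define

$$f(y)=\sup\frac{(1-\varepsilon\cdot\text{cost})_+}{\Lambda_n},$$

the supremum being over paths y₀,…,y_n = y with y₀ ∈ L₀ and n ≥ 0, and sup ∅ = 0. Then 0 ≤ f ≤ 1, f = 1 on L₀, and f has compact support.

Appending a step to a path gives λf(y') ≥ f(y) − εκ. After multiplication by τ(1−aq(y)), this becomes (3) with

$$g_1=qf+\varepsilon H,\qquad g_2=\varepsilon K .$$

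If aq(y) ≥ 1, the same inequality holds because τf(y) ≤ ½d²q(y)f(y).

*Regularisation.* Taking d = 0 shows that f(z,·) is locally of bounded variation, hence measurable. Put f^θ(z,t) = f(z,t−θ), understood as 0 when t−θ < inf I. We check that, for small δ and all θ ∈ [0,δ], the function f^θ satisfies (3) with g₁ = qf^θ + 2εH and g₂ = 2εK.

This is clear if f^θ(y) = 0. Otherwise y lies in a fixed compact set. The left side of (3) is at most τ, and the right side is at least εη(z)(d²+τ²). This settles the case where D(y,y') is large. In the remaining case both points lie in a fixed compact set. There the assertion follows from the inequality for f, since q, H, K are uniformly continuous and H, K are bounded below.

By averaging, f̄ = δ^{-1}∫₀^δ f^θ dθ satisfies (3) with

$$g_1=q\bar f+2\varepsilon H,\qquad g_2=2\varepsilon K .$$

It has compact support and, for small δ, equals 1 on L. It is Lipschitz in t. Applying (3) with τ = d small shows that it is also Lipschitz in z.

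*Testing.* Put φ = f̄∘w. By Lemma 5, ψ = χ(u)φ is an admissible test function. Lemma 6 gives

$$-\Gamma^c(u,\psi)\le\chi(u)g_1(w)\,m^c+g_2(w)\,\Gamma^c(u)-\varphi\,\chi'(u)\,\Gamma^c(u).$$

For u(x) < u(x') we have

$$-\nabla u\,\nabla\psi=-\chi(u(x))\,\nabla u\,\nabla\varphi-\varphi(x')\,\nabla u\,\nabla\chi(u).$$

Estimate the first term on the right by (3), using χ(u(x)) ≤ χ(u(x')) ≤ 1. Integrate against the symmetric measure J and add the local part. This yields

$$\int q(w)\psi\,dm\le-\mathcal E(u,\psi)\le\int q(w)\psi\,dm+2\varepsilon A-\int\varphi\,d\nu .$$

The integral of q(w)ψ is finite because f̄ has compact support. So ν(w∈L) ≤ 2εA, a contradiction. The claim follows.

### Step 3. An infinite path

Let L_k be the closed k-neighbourhood of L₀. For each n choose a path from L₀, of cost less than 1/ε, that ends at its first exit from L_n. Cut it into pieces at its first exits from L₁, L₂, …; some pieces may be empty.

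For a step put ℓ = a + τ. Then

$$D(y,y')\le2\ell,\qquad \kappa\ge\tfrac12\eta(z)\,\ell. \tag{4}$$

All steps of the k-th piece start in L_k. So this piece has ∑ℓ_i ≤ M_k and lies in a compact set, where M_k and the compact set do not depend on n.

We next bound the number of steps. Given δ_k > 0, group the steps of the k-th piece greedily into at most 2M_k/δ_k + 1 consecutive blocks, each of which is a single step or has ∑ℓ_i ≤ δ_k. Replace each block by the pair of its endpoints. This pair has τ = ∑τ_i and, by Cauchy–Schwarz, a ≤ ∑a_i. For small δ_k it is a step.

Within a block with ∑ℓ_i ≤ δ_k that starts at y, the old steps and the new one all satisfy log λ = a(2q(y)+o(1)), uniformly as δ_k → 0. Also, H and K are constant on such a block up to a factor 1+o(1). We can therefore fix δ_k, independently of n, so that for each block

$$\kappa\le2\sum\kappa_i,\qquad \log\lambda\le\sum\log\lambda_i+\frac{2^{-k}}{M_k}\sum a_i .$$

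The modified paths then have cost at most 2e/ε.

Pass to a diagonal subsequence along which, for each k, the number of steps in the k-th piece stabilises and its vertices converge. If τ → 0 for some step, then d² = 2aτ → 0. We delete such a step from the limit, which is harmless since λ ≥ 1 and κ ≥ 0. For every other step, a converges, and 1 − aq(y) stays away from zero because κ is bounded. So its limit is a step, and λ and κ converge. By Fatou's lemma we obtain an unbounded, hence infinite, path of finite cost.

By (4), ∑_{|z_i|≤R} ℓ_i < ∞ for every R. Suppose |z_i| ≤ R infinitely often. After a sufficiently late such visit, the path cannot leave {|z| ≤ R+1}. Then ∑ℓ_i < ∞ and the path is bounded, which is false. Hence z_i → ∞, and Step 1 completes the proof. ∎

## 4. Explosion

We prove Theorem 2(b) in §§4.1–4.2. This also gives one direction of (a). The converse is proved in §4.3.

### 4.1. From explosion to sequences

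Let v ∈ 𝓕_loc with 0 ≤ v ≤ 1. Then v ∈ 𝓕\*_loc, since jumps from a compact set to the complement of a neighbourhood of it have finite J-measure. For ζ ∈ 𝓕∩C_c, the Leibniz rules give

$$\mathcal E(\zeta v)-\mathcal E(v,\zeta^2v)=\int v^2d\Gamma^c(\zeta)+\iint v(x)v(x')(\nabla\zeta)^2dJ\le\mathcal E(\zeta). \tag{5}$$

Apply this to v_n = G₁1_{X_n}, where the compact sets X_n exhaust X. It gives 𝓔(ζv_n) ≤ ∫ζ²dm + 𝓔(ζ). So ζv_n → ζG₁1 weakly in 𝓕, and v_n ↑ G₁1 quasi-everywhere.

Given a test function φ, choose ζ = 1 near its support and write v_n = ζv_n + (1−ζ)v_n. Weak convergence handles the first term and dominated convergence the second, so 𝓔(v_n,φ) → 𝓔(G₁1,φ). Thus u = 1 − G₁1 satisfies 0 ≤ u ≤ 1 and Δu = u. If 𝓔 is explosive, then u ≠ 0, so u is nontrivial.

Let σ be the image under π of either m or Γ(u). We prove:

(∗) *For every continuous h ≥ 0 with ∫h dσ < ∞, there is a sequence x_j → ∞ in Z with ∑d(x_j,x_{j+1})² < ∞ and ∑2^j h(x_j) < ∞.*

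Apply Theorem 1 with I = [0,1], q = t, s = ∞, and (H,K) = (h,0) or (0,h) respectively. The resulting chain has ∑τ_i ≤ 1 and ∑σ_i h(z_i) < ∞, where σ_i = m_i or σ_i = Φ_iτ_i respectively. Multiplying all c_i and m_i by one constant, we may assume m₀ = 1. Moreover,

$$\Phi_i\ge\Phi_0+t_1(m_1+\dots+m_i)\ge c\,(m_0+\dots+m_i).$$

Let N_j = {i : 8^j ≤ m₀+…+m_i < 8^{j+1}} and ℓ_j = ∑_{i∈N_j} d_i. By (1), for i ∈ N_j,

$$d_i^2\le 2m_i\tau_i/\Phi_i\le C8^{-j}m_i\tau_i .$$

Cauchy–Schwarz then gives

$$\ell_j^2\le C\,8^{-j}\Big(\sum_{N_j}m_i\Big)\Big(\sum_{N_j}\tau_i\Big).$$

The first sum is at most 8^{j+1}, and the second is at most 1. Hence ∑ℓ_j² ≤ C∑τ_i < ∞, and for either choice of σ_i we have ∑_{N_j}σ_i ≥ c8^jℓ_j².

Call j *good* if ℓ_j ≥ 2^{-j}. Since z_i → ∞, we have ∑ℓ_j = ∞. So infinitely many j are good, and every N_j is finite. For good j, let p_j minimise h over {z_i : i ∈ N_j}. Then ∑_{j good} 2^j h(p_j) < ∞. For consecutive good indices j < j',

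$$d(p_j,p_{j'})\le\ell_j+\ell_{j'}+2^{-j}.$$

Renumbering the p_j consecutively only lowers the weights 2^j. This proves (∗).

### 4.2. From sequences to (W)

Let Ω_n be the set of sequences (x_j) in Z with

$$|x_0|\le n+1,\qquad |x_j|\ge n\ \text{ for all }j,\qquad \sum d(x_j,x_{j+1})^2\le1 .$$

It is compact in the product topology. We claim that for some n,

$$\inf_{\Omega_n}\sum_j2^jh(x_j)\le2^n\int h\,d\sigma\qquad\text{for all continuous }h\ge0. \tag{6}$$

Otherwise, after rescaling, there are continuous h_n ≥ 0 with ∫h_n dσ ≤ 2^{-n} and ∑_j 2^j h_n(x_j) ≥ 1 on Ω_n. We may assume that h_n vanishes on {|z| ≤ n−1}. Then h = ∑h_n is continuous and integrable.

Take the sequence that (∗) provides for h. For every large n, its tail after the last visit to {|z| < n} belongs to Ω_n. Hence ∑_j 2^j h_n(x_j) ≥ 1 for all large n, and ∑2^j h(x_j) = ∞. This contradiction proves (6).

Fix N and nonnegative h₁,…,h_k ∈ C_c(Z). Consider the continuous functions

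$$x\mapsto\sum_{j\le N}2^jh_l(x_j)-2^n\int h_l\,d\sigma,\qquad l=1,\dots,k,$$

on Ω_n. By (6), every convex combination of them has nonpositive minimum. By separation in ℝ^k, some probability measure on Ω_n gives all of them nonpositive mean. By weak compactness, one probability measure does so for all N and all nonnegative h ∈ C_c(Z).

Under this measure the law of x_j is at most 2^{n−j}σ. The laws μ_j of x_{n+j} therefore satisfy (W). This proves Theorem 2(b). ∎

### 4.3. From (W) to explosion

Suppose m has no atoms and satisfies (W). Gluing nearly optimal couplings gives a random sequence (ξ_j) with laws μ_j and ∑d(ξ_j,ξ_{j+1})² < ∞ almost surely. Keeping every second term, we may assume μ_j ≤ 4^{-j}m. By Borel–Cantelli, ξ_j → ∞ almost surely.

By Egorov's theorem there are a constant T and numbers r_j → ∞ such that the event

$$|\xi_0|\le T,\qquad\sum d(\xi_j,\xi_{j+1})^2\le T,\qquad|\xi_j|\ge r_j\ \text{ for all }j$$

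has positive probability. Condition on this event. The law of ξ_j is now at most C4^{-j}m, and it is carried by {r_j ≤ |x| ≤ T+√(jT)}. Partition this compact set into finitely many Borel cells of diameter at most 2^{-j}. The cells of all generations together form a locally finite family.

**A forest inside X.** Consider the words α = (Q₀,…,Q_j) of cells for which the event A_α = {ξ₀∈Q₀,…,ξ_j∈Q_j} has positive probability. Under extension of words they form a locally finite forest. Let g_α be the m-density of the measure b·2^j ℙ(A_α, ξ_j∈·). For a small constant b > 0 we have ∑_α g_α ≤ 1.

Classify the points of X by the cells that contain them. This gives countably many Borel classes P, each meeting finitely many cells. Since m has no atoms, each P contains disjoint subsets of measures ∫_P g_α dm. Taking unions over P, we get pairwise disjoint Borel sets E_α ⊂ Q_j with

$$m_\alpha:=m(E_\alpha)=b\,2^j\,\mathbb P(A_\alpha),\qquad\sum_{\beta\text{ child of }\alpha}m_\beta=2m_\alpha .$$

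For a child β = (Q₀,…,Q_{j+1}) of α put

$$\ell_\beta=\operatorname{diam}(Q_j\cup Q_{j+1})+2^{-j},\qquad c_\beta=\frac{m_\beta}{2\ell_\beta^2}.$$

Let U(α) be the sum of ℓ² along the branch from the root to α. On A_β we have ℓ_β ≤ d(ξ_j,ξ_{j+1}) + 3·2^{-j}. Hence U ≤ 2T + 24.

**The form.** Let P_α be the normalised restriction of m to E_α. Summing over parent–child pairs, define

$$J=\tfrac12\sum c_\beta\,(P_\alpha\otimes P_\beta+P_\beta\otimes P_\alpha).$$

The marginal of J has locally bounded density with respect to m. So the closure of ∬(∇f)²dJ on C_c(X) is a form. Its process is the minimal jump process with kernel 2J(dx,dx')/m(dx). The form is adapted to d, because on E_α

$$\int_{x'}d(x,x')^2J(dx,dx')\le\tfrac12\Big(\frac{m_\alpha}2+\sum_\beta\frac{m_\beta}2\Big)P_\alpha(dx)=\tfrac34\,m(dx).$$

Start the process in ⋃E_α. The label of the set it occupies is a Markov chain on the forest with conductances c_β and masses m_α. The generator 𝓛 of this chain satisfies

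$$\mathcal LU(\alpha)\ge\frac1{m_\alpha}\Big(\sum_\beta\frac{m_\beta}2-\frac{m_\alpha}2\Big)=\frac12 .$$

Dynkin's formula on finite sets bounds the mean lifetime by 2 sup U < ∞. The form is therefore explosive, and Theorem 2 is proved. ∎

### 4.4. Comparison with the volume and capacity tests

Suppose σ satisfies (W), and put S(r) = σ(|z| ≤ r). Let (ξ_j) have laws μ_j and square-summable steps. Since σ{z : S(|z|) ≤ v} ≤ v, Borel–Cantelli gives S(|ξ_j|) > 2^{j/2} for all large j, almost surely.

Fix such a sequence. It leaves the ball of radius r within C log(e+S(r)) steps. For large n, it travels a distance at least 2^{n−1} between its first exits from the balls of radii 2^n and 2^{n+1}. By Cauchy–Schwarz,

$$\sum_n\frac{4^n}{\log(e+S(2^{n+1}))}<\infty,\qquad\text{so}\qquad\int^\infty\frac{r\,dr}{\log(e+S(r))}<\infty .$$

With σ the image of m under ρ, Theorem 2(b) thus gives the test (2).

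Now let ζ ∈ 𝓕∩C_c equal 1 on B_r. By (5), 𝓔(ζu) ≤ 𝓔(ζ). For x ∈ B_r we have |∇u| ≤ |∇(ζu)| + |∇ζ|. Hence Γ(u)(B_r) ≤ 4𝓔(ζ), and so Γ(u)(B_r) ≤ 4 Cap(B_r). With σ the image of Γ(u), we get the capacity test.

**Example.** Take a half-line, the spine, with Lebesgue measure. At each integer n attach another half-line with measure b_n(1+r²)dr, where b_n > 0 is arbitrary. For the diffusion on this metric tree, the volumes and capacities of balls can be made to grow as fast as we like.

Nevertheless (W) fails. A sequence (ξ_j) as above has |ξ_j| = O(√j), and each half-line separately has polynomial volume growth. By Borel–Cantelli, the sequence visits each half-line, including the spine, only finitely often. This is impossible, since its steps tend to zero and distinct attached half-lines are at distance at least 1. So every adapted form on this space is conservative.

## 5. Proofs of Theorems 3 and 4

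The next lemma turns a divergence condition into a hypothesis of Theorem 1.

**Lemma 7.** *Let T be positive, finite and nondecreasing on [r₀,∞). Let ω > 0 be continuous, γ > 0, and ∫^∞ ωT^{-γ} dr = ∞. Then there is an integrable b ≥ 0 with ∫bT dr < ∞ such that every T̃ ≥ 0 with ∫bT̃ dr < ∞ satisfies ∫^∞ ωT̃^{-γ} dr = ∞.*

*Proof.* Put S(r) = 1 + ∫_{r₀}^r ωT^{-γ} and b = ωT^{-γ-1}S^{-1-1/γ}. Then ∫bT = ∫S'S^{-1-1/γ} < ∞, and b is integrable since T ≥ T(r₀). On any tail, Hölder's inequality gives

$$\infty=\int\frac{S'}S\le\Big(\int b\tilde T\Big)^{\frac\gamma{\gamma+1}}\Big(\int\omega\tilde T^{-\gamma}\Big)^{\frac1{\gamma+1}}.\qquad∎$$

For a chain in Z = [0,∞), write R_i = max_{l≤i+1} z_l for i ≥ −1.

### Proof of Theorem 3

Suppose u is nontrivial. Then T is positive for large r, and it is finite because the integral diverges. Take b from Lemma 7 with ω = r and γ = 1. Apply Theorem 1 with I = [0,∞), q = K = 0 and

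$$H(z,t)=\int b(r)\,\Psi\big(t\min\{1,(r/z)^2\}\big)\,dr .$$

For the version with finite jump size s, take instead H(z,t) = Ψ(t)∫b(r)1_{z≤r} dr. Both functions are continuous. We obtain a chain with strictly increasing t_i whose own function T satisfies ∫^∞ r dr/T = ∞. We show that this is impossible.

Since Φ_i ≥ Φ₀ > 0, (1) gives m_i, m_{i+1} ≥ c·d_i²/τ_i. Put

$$\delta_i=\int_{t_i}^{t_{i+1}}\frac{dt}{\Psi(t/16)},\qquad\text{so that}\quad\sum_{i\ge1}\delta_i<\infty .$$

Let r > max(z₀,z₁). Let j and k be the first indices with z_{j+1} > r and z_{k+1} > 2r, respectively.

*Case 1: z_{k+1} ≤ 4r.* The steps j,…,k have total length at least r, and each has r < R_i ≤ 4r. Thus

$$T(r)\ge\sum_{i=j}^km_{i+1}\Psi(t_{i+1}/16)\ge c\sum_{i=j}^k\frac{d_i^2}{\delta_i}\ge c\,r^2\Big(\sum_{i\ge1:\ r<R_i\le4r}\delta_i\Big)^{-1}.$$

The integral of r/T(r) over all such r is therefore at most C∑_{i≥1}δ_i.

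*Case 2: R := z_{k+1} > 4r.* Then d_k ≥ R/2. With x = r²/R², the vertices k and k+1 give

$$T(r)\ge\frac{cR^2}{\tau_k}\big(\Psi(t_k/4)+\Psi(x\,t_{k+1})\big)\ge\frac{cR^2}{\tau_k}\,\Psi\Big(\frac{t_k+x\tau_k}{16}\Big).$$

Since r dr = ½R²dx, the radii belonging to a given k contribute at most Cδ_k.

Hence ∫^∞ r dr/T < ∞, a contradiction. In the version with finite jump size, Case 2 does not occur for r > s, and Case 1 holds with T(4r) in place of T(r). This gives the same contradiction.

*Sharpness.* On ℕ₀ take

$$m_i=1,\qquad z_0=2,\qquad z_{i+1}=2^{z_i},\qquad c_i=\frac1{z_{i+1}^2-z_i^2}.$$

Then c_id_i² ≤ 1, so ρ(i) = z_i is radial. The nonconstant function u = ρ² has Φ_i = 1 for all i ≥ 0, so it is subharmonic. Let p > 1 and β > 2. For z_k ≤ r ≤ z_{k+1}^{1−2/β},

$$\int_{B_r}u^p\,dm\le\sum_iz_i^{2p}\min\{1,(r/z_i)^{\beta p}\}\le Cz_k^{2p}.$$

Since z_{k+1}^{2−4/β}/z_k^{2p} → ∞, the integral ∫^∞ r dr/T diverges when T is either of the two quantities estimated here. ∎

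### Proof of Theorem 4

If v ≠ 0, then u = −v is nontrivial. Take b from Lemma 7 with T = V, ω = r^{2p−1} and γ = p−1. Apply Theorem 1 with I = (−∞,0], q = |t|^p, K = 0 and H(z) = ∫b(r)1_{z≤r} dr.

We obtain a chain that satisfies the volume hypothesis, with v_i = −t_i positive and decreasing, and Φ_i − Φ_{i−1} ≥ m_iv_i^p. Put g_i = ∑_{l≥i} 1/c_l. Then g_i ≤ v_i/Φ_i, so

$$\sum m_ig_i^p\le\sum(\Phi_i-\Phi_{i-1})\,\Phi_i^{-p}<\infty .$$

The interval (R_{i−1},R_i] has length ℓ_i ≤ d_i and lies to the right of z_i. When it is nonempty, put S = c_iℓ_i on it. Over this interval, ∫S ≤ 2m_i and ∫1/S = 1/c_i. With g(x) = ∫_x^∞ 1/S, it follows that

$$\int_{z_0}^rS\le2V(r),\qquad\int_{z_0}^\infty g^pS<\infty .$$

For r > z₀, two applications of Cauchy–Schwarz give

$$g(2r)\ge\frac{r^2}{2V(3r)},\qquad r^2\le\int_r^{2r}g^pS\int_r^{2r}\frac{g^{-p}}S\le\frac{g(2r)^{1-p}}{p-1}\int_r^{2r}g^pS .$$

Hence r^{2p}V(3r)^{1−p} ≤ C∫_r^{2r} g^pS. Integrating against dr/r contradicts the volume hypothesis. ∎

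## References

- [ADS] L. Ambrosio, S. Di Marino, G. Savaré, *On the duality between p-modulus and probability measures*, J. Eur. Math. Soc. 17 (2015).
- [CF] Z.-Q. Chen, M. Fukushima, *Symmetric Markov Processes, Time Change, and Boundary Theory*, Princeton, 2012.
- [DHLZ] Y. Ding, X. Huang, S. Liu, C. Zhou, *Analysis of Dirichlet forms I: Stochastic completeness*, arXiv:2612.07489.
- [F] M. Folz, *Volume growth and stochastic completeness of graphs*, Trans. Amer. Math. Soc. 366 (2014).
- [FLW] R. Frank, D. Lenz, D. Wingert, *Intrinsic metrics for non-local symmetric Dirichlet forms and applications to spectral theory*, J. Funct. Anal. 266 (2014).
- [FOT] M. Fukushima, Y. Oshima, M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.
- [G] A. Grigor'yan, *On stochastically complete manifolds*, Dokl. Akad. Nauk SSSR 290 (1986).
- [GHHS1] Q. Gu, L. Hao, X. Huang, Y. Sun, *Flow decomposition, Green testing, and Lane–Emden inequalities on weighted graphs*, arXiv:2604.24932.
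- [GHHS2] Q. Gu, L. Hao, X. Huang, Y. Sun, *Flow decomposition and stochastic completeness of weighted graphs*, arXiv:2609.26138.
- [GSV] A. Grigor'yan, Y. Sun, I. Verbitsky, *Superlinear elliptic inequalities on manifolds*, J. Funct. Anal. 278 (2020).
- [HK] B. Hua, M. Keller, *Harmonic functions of general graph Laplacians*, Calc. Var. 51 (2014).
- [HKLS] B. Hua, M. Keller, D. Lenz, M. Schmidt, *On L^p Liouville theorems for Dirichlet forms*, arXiv:2108.11678.
- [HKS] X. Huang, M. Keller, M. Schmidt, *On the uniqueness class, stochastic completeness and volume growth for graphs*, Trans. Amer. Math. Soc. 373 (2020).
- [K] L. Karp, *Subharmonic functions on real and complex manifolds*, Math. Z. 179 (1982).
- [L] T. Lyons, *Instability of the conservative property under quasi-isometries*, J. Differential Geom. 34 (1991).
- [N] N. Nadirashvili, *A theorem of Liouville type on a Riemannian manifold*, Russian Math. Surveys 40 (1985).
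- [QS] Y. Qin, Y. Sun, *Integral volume criteria for semilinear and quasilinear Liouville theorems on complete manifolds*, arXiv:2610.22803.
- [S] K.-T. Sturm, *Analysis on local Dirichlet spaces I*, J. Reine Angew. Math. 456 (1994).
- [Y] S.-T. Yau, *Some function-theoretic properties of complete Riemannian manifold and their applications to geometry*, Indiana Univ. Math. J. 25 (1976).
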